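\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\qB}{\langle B\rangle}

\begin{document}
\title{Reflected $G$-BSDE with an upper obstacle:\\ a short proof by shifted penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Peng that a reflected backward stochastic differential equation driven by $G$-Brownian motion with an upper obstacle has a maximal solution. The penalty is shifted so that the approximations never cross the obstacle. A single one-sided estimate then gives the constraint, the convergence of the approximations and the maximality of their limit.
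\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng \cite{PP}. El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{KKPPQ} added the requirement that the solution stay on one side of a given process, the obstacle. Under a single probability measure it does not matter which side is chosen, since a change of sign exchanges the two problems.

This symmetry is lost under Peng's $G$-expectation \cite{P19}. The solution of a BSDE driven by $G$-Brownian motion ($G$-BSDE), constructed by Hu, Ji, Peng and Song \cite{HJPS1,HJPS2}, contains a decreasing $G$-martingale $K$. For a lower obstacle, treated by Li, Peng and Soumana Hima \cite{LPSH}, the reflection and $K$ act in the same direction. For an upper obstacle $S$ they act in opposite directions, so a bound on their combined effect does not bound either of them.

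Li and Peng \cite{LP} proved that the upper obstacle problem has a maximal solution when $S$ is a $G$-It\^o process. They use the penalty $n(Y^n-S)^+$. After a uniform estimate for $Y^n$, they bound the penalty by showing that $(Y^n-S)^+$ is of order $1/n$. This step uses an approximate linearization of the generator and a nonlinear Girsanov transformation. A further estimate shows that $(Y^n)$ is a Cauchy sequence. Maximality comes from a new comparison theorem, proved by solving linear equations in an extended $\tilde G$-expectation space. The later work on two obstacles by Li and Song \cite{LS}, Li and Ning \cite{LN} and Li, Luo and Zhu \cite{LLZ} keeps this penalty, and also rests on a rate of convergence for the excess over the upper obstacle.

We choose a penalty for which there is no excess. To describe it, let $S=0$, let $f$ be the only generator, and put $h_s=|f(s,0,0)|$. We solve
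\[
Y^n_t=\xi+\int_t^T\big[f(s,Y^n_s,Z^n_s)-(h_s+nY^n_s)^+\big]ds-\int_t^TZ^n_sdB_s-(K^n_T-K^n_t).
\]
The penalized generator is nonpositive at $(y,z)=(0,0)$, so $Y^n\le0$. Hence the penalty lies between $0$ and $h$, and it acts only where $Y^n>-h/n$. It follows that any competitor $Y'\le 0$ satisfies
\[
\big((Y'_t-Y^n_t)^+\big)^\alpha\le Cn^{1-\alpha}\,\E_t\Big[\int_0^Th_s^\alpha ds\Big].
\]
Every $Y^m$ is itself a competitor, so this inequality proves both the Cauchy property and maximality. Both it and the bound $Y^n\le 0$ come from one application of It\^o's formula, Theorem \ref{comp}. No linearization, Girsanov transformation or extended space is needed, and the only result on $G$-BSDEs that we quote is their solvability for Lipschitz generators. We also drop the moment assumptions of \cite{LP} on the suprema in time of the coefficients.

The shifted penalty is borrowed from deterministic variational inequalities, where Ito and Kunisch \cite{IK} use it to obtain monotone approximations that respect the constraint. Our contribution is to apply it under $G$-expectation and to reduce the theorem to the estimate above. The auxiliary arguments are known in substance, and we include their proofs. Lemma \ref{int} is from \cite{HJPS1,LP}, the It\^o estimates follow the pattern of \cite{HJPS1,LS}, and Lemma \ref{var} adapts the use of Tanaka's formula in \cite[Section 4]{KKPPQ}.

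Section 2 fixes the notation and states the results that we quote. Section 3 contains the one-sided estimate. In Section 4 we formulate and prove the theorem.

\section{Preliminaries}

We refer to \cite{P19,HJPS1,HJPS2} for the material of this section. As in \cite{LP}, we work with a one-dimensional $G$-Brownian motion; see Remark \ref{dim} for higher dimensions. The words increasing and decreasing are used in the weak sense.

\subsection{$G$-expectation}

Let $B$ be the canonical process on $\Omega_T=C_0([0,T];\mathbb{R})$, and let $G(a)=\frac12(\overline\sigma^2a^+-\underline\sigma^2a^-)$ with $0<\underline\sigma\le\overline\sigma$. We write $\E$ for the $G$-expectation, $\E_t$ for its conditional version, and $\|\xi\|_p=(\E[|\xi|^p])^{1/p}$ for $p\ge 1$. The space $L^p_G(\Omega_t)$ is the completion under this norm of the space $L_{ip}(\Omega_t)$ of Lipschitz functions of finitely many values of $B$ on $[0,t]$.

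The maps $\E_t$ are monotone, sublinear and continuous on $L^1_G(\Omega_T)$, and they have the tower property. If $p,q>1$ are conjugate exponents, then
\begin{equation}\label{pull}
\E_t[\eta+X\xi]=\eta+X\E_t[\xi]\qquad\text{for }\eta\in L^1_G(\Omega_t),\quad 0\le X\in L^q_G(\Omega_t),\quad \xi\in L^p_G(\Omega_T).
\end{equation}
A process with $K_t\in L^1_G(\Omega_t)$ is a $G$-submartingale if $\E_t[K_u]\ge K_t$ for $t\le u$, and a $G$-martingale if equality holds. Both properties are preserved by convergence in $L^1_G(\Omega_T)$ at each time.

\begin{theorem}[\cite{DHP}]\label{rep}
There is a set $\mathcal P$ of probability measures on $\Omega_T$ such that $\E[\xi]=\sup_{P\in\mathcal P}E_P[\xi]$ for $\xi\in L^1_G(\Omega_T)$. Under each $P\in\mathcal P$, the process $B$ is a martingale with $\underline\sigma^2ds\le d\qB_s\le\overline\sigma^2ds$.
\end{theorem}

This formula extends $\|\cdot\|_p$ to all measurable random variables. Relations between random variables are understood quasi-surely, that is, $P$-a.s.\ for every $P\in\mathcal P$. We need the following form of Doob's inequality.

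\begin{theorem}[\cite{S11}]\label{doob}
If $\xi\in L^p_G(\Omega_T)$ for some $p>1$, then $\E[\sup_{t\le T}\E_t[|\xi|]]<\infty$.
\end{theorem}

\subsection{$G$-It\^o calculus}

For $p\ge1$ set
\[
\|\eta\|_{M^p}=\Big(\E\Big[\int_0^T|\eta_s|^pds\Big]\Big)^{1/p},\qquad
\|\eta\|_{H^p}=\Big\|\Big(\int_0^T|\eta_s|^2ds\Big)^{1/2}\Big\|_p,\qquad
\|\eta\|_{S^p}=\Big\|\sup_{t\le T}|\eta_t|\Big\|_p .
\]
Completing the step processes $\sum_j\xi_j\mathbf 1_{[t_j,t_{j+1})}$, $\xi_j\in L_{ip}(\Omega_{t_j})$, under the first two norms gives $M^p_G$ and $H^p_G$. Completing the processes $\varphi(t,B_{t_1\wedge t},\dots,B_{t_k\wedge t})$, with $\varphi$ bounded and Lipschitz, under the third gives $S^p_G$. We use the following standard properties, which extend from these dense classes by continuity.
\begin{description}
\item[(P1)] If $X\in S^p_G$, then $X$ is continuous, $X\in M^p_G$, and $\big\|\sup_{|t-s|\le\delta}|X_t-X_s|\big\|_p\to0$ as $\delta\to0$.
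\item[(P2)] If $\zeta\in H^p_G$, then $\int_0^\cdot\zeta dB\in S^p_G$ and $\|\int_0^\cdot\zeta dB\|_{S^p}\le C\|\zeta\|_{H^p}$. Moreover, $\E_t[\xi+\int_t^T\zeta dB]=\E_t[\xi]$ for $\xi\in L^1_G(\Omega_T)$.
\item[(P3)] If $\eta\in M^p_G$, then $\int_0^\cdot\eta\,ds$ and $\int_0^\cdot\eta\,d\qB$ are in $S^p_G$, and $\int_0^T|\eta|^\alpha ds\in L^{p/\alpha}_G(\Omega_T)$ for $1\le\alpha\le p$.
\item[(P4)] If $p>1$, $r\in\mathbb R$, $D\in S^p_G$ and $\zeta\in H^p_G$, then the process $X_t=e^{rt}(D_t^+)^{p-1}$ is in $S^{p/(p-1)}_G$, and $X\zeta\in H^1_G$.
\end{description}

Under each $P\in\mathcal P$ the $G$-It\^o integrals agree with the classical ones, so classical stochastic calculus applies. We recall two facts about a continuous semimartingale $U$ from \cite[Chapter VI, \S1]{RY}. First, It\^o's formula holds for $\varphi(x)=(x^+)^\alpha$ for every $\alpha>1$, with $\varphi''(x)=\alpha(\alpha-1)x^{\alpha-2}\mathbf 1_{\{x>0\}}$; this is the It\^o--Tanaka formula combined with the occupation times formula. Second, by Tanaka's formula, the process $U^+-\int_0^\cdot\mathbf 1_{\{U>0\}}dU$ is increasing.

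Finally, let $f,g:[0,T]\times\Omega_T\times\mathbb R^2\to\mathbb R$ satisfy, for some $\beta>1$ and $L>0$,
\begin{description}
\item[(A1)] $f(\cdot,y,z),\,g(\cdot,y,z)\in M^\beta_G$ for all $y,z$;
\item[(A2)] $|f(t,y,z)-f(t,y',z')|+|g(t,y,z)-g(t,y',z')|\le L(|y-y'|+|z-z'|)$.
\end{description}
Then $f(\cdot,U,V)$ and $g(\cdot,U,V)$ belong to $M^p_G$ whenever $U,V\in M^p_G$ and $p\le\beta$.

\begin{theorem}[\cite{HJPS1}]\label{bsde}
Assume (A1), (A2) and $\xi\in L^\beta_G(\Omega_T)$. There is a unique triple $(Y,Z,K)$ with
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s,Z_s)d\qB_s-\int_t^TZ_sdB_s-(K_T-K_t)
\]
such that $K$ is a decreasing $G$-martingale, $K_0=0$, and $Y\in S^\alpha_G$, $Z\in H^\alpha_G$, $K_T\in L^\alpha_G(\Omega_T)$ for all $1<\alpha<\beta$.
\end{theorem}

\section{A one-sided comparison estimate}

Write $\Var(K)$ for the total variation of $K$ on $[0,T]$. For $\alpha>1$, let $\mathcal K^\alpha$ be the set of $G$-submartingales $K\in S^\alpha_G$ with $\|\Var(K)\|_\alpha<\infty$. We begin with integrals against such processes; compare \cite[Lemma 3.4]{HJPS1} and \cite[Lemma 3.2]{LP}.

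\begin{lemma}\label{int}
Let $K\in\mathcal K^\alpha$ and $0\le X\in S^{\alpha/(\alpha-1)}_G$. Then $\int_0^\cdot XdK$ is a $G$-submartingale. It is a $G$-martingale if $K$ is one.
\end{lemma}

\begin{proof}
For a partition $(t_i)$ of $[t,u]$ with mesh $\delta$, let $R=\sum_iX_{t_i}(K_{t_{i+1}}-K_{t_i})\in L^1_G(\Omega_u)$. Conditioning backwards along the partition and using \eqref{pull}, we get $\E_t[R]\ge0$, with equality if $K$ is a $G$-martingale. Moreover,
\[
\Big|R-\int_t^uXdK\Big|\le\Var(K)\sup_{|s-s'|\le\delta}|X_s-X_{s'}| .
\]
By (P1) and H\"older's inequality, $R\to\int_t^uXdK$ in $L^1_G(\Omega_u)$ as $\delta\to0$.
\end{proof}

Below, inequalities between differentials are inequalities between measures on $[0,T]$, path by path.

\begin{theorem}\label{comp}
Let $\alpha>1$, $\lambda\ge0$, $n\geq1$ and $0\le\eta\in M^\alpha_G$. Suppose that $D\in S^\alpha_G$ satisfies
\[
dD_s=\zeta_sdB_s+dK_s+dV_s,\qquad D_T\le0,
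\]
where $\zeta\in H^\alpha_G$, $K\in\mathcal K^\alpha$, and $V$ is a continuous adapted process of finite variation with
\begin{equation}\label{drift}
dV_s\ge-\big[\lambda(D_s+|\zeta_s|)+(\eta_s-nD_s)^+\big]ds\qquad\text{on }\{s:D_s>0\}.
\end{equation}
Then, with a constant $C$ depending only on $\alpha,\lambda,\underline\sigma$ and $T$,
\[
(D_t^+)^\alpha\le Cn^{1-\alpha}\,\E_t\Big[\int_0^T\eta_s^\alpha ds\Big],\qquad 0\le t\le T.
\]
In particular, $D\le0$ if $\eta=0$.
\end{theorem}

\begin{proof}
Put $a=(\alpha-1)\underline\sigma^2$, $r=\alpha(\lambda+\frac{\lambda^2}{2a})$ and $X_s=\alpha e^{rs}(D^+_s)^{\alpha-1}$. Under each $P\in\mathcal P$, It\^o's formula gives
\[
d\big(e^{rs}(D_s^+)^\alpha\big)=X_s\zeta_sdB_s+X_sdK_s+\mathbf 1_{\{D_s>0\}}X_s\Big[\frac r\alpha D_sds+\frac{(\alpha-1)\zeta_s^2}{2D_s}d\qB_s+dV_s\Big].
\]
On $\{D>0\}$ we have $\lambda|\zeta|\le\frac{\lambda^2}{2a}D+\frac{a\zeta^2}{2D}$. Hence, by \eqref{drift}, the bracket is at least $-(\eta_s-nD_s)^+ds$. Since $(\eta_s-nx)^+$ vanishes for $x\ge\eta_s/n$, we also have
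\begin{equation}\label{elem}
x^{\alpha-1}(\eta_s-nx)^+\le n^{1-\alpha}\eta_s^\alpha\qquad\text{for all }x\ge0 .
\end{equation}
Integrating over $[t,T]$ and using $D_T^+=0$, we obtain
\[
e^{rt}(D_t^+)^\alpha+\int_t^TX_s\zeta_sdB_s+\int_t^TX_sdK_s\le\alpha e^{rT}n^{1-\alpha}\int_0^T\eta_s^\alpha ds .
\]
Now apply $\E_t$. By (P4) and (P2) the first integral drops out, and by (P4) and Lemma \ref{int} we have $\E_t[\int_t^TXdK]\ge0$.
\end{proof}

\section{Reflected $G$-BSDE with an upper obstacle}

The data are the generators $f,g$, an obstacle $S$ and a terminal value $\xi$. We assume that, for some $\beta>2$, conditions (A1) and (A2) hold together with
\begin{description}
\item[(A3)] $S_t=S_0+\int_0^tb_sds+\int_0^tl_sd\qB_s+\int_0^t\sigma_sdB_s$, where $b,l\in M^\beta_G$, $\sigma\in H^\beta_G$ and $\|\sigma\|_{M^\beta}<\infty$;
\item[(A4)] $\xi\in L^\beta_G(\Omega_T)$ and $\xi\le S_T$.
\end{description}
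These conditions follow from those of \cite{LP}, where $f(\cdot,0,0)$, $g(\cdot,0,0)$, $b$, $l$ and $\sigma$ are also required to have finite $\|\cdot\|_{S^\beta}$ norms.

We use the notion of solution of \cite{LP}. Let $\mathbb S^\alpha_G$ be the set of $(Y,Z,A)\in S^\alpha_G\times H^\alpha_G\times S^\alpha_G$ such that $A$ has finite variation, $A_0=0$, and $-A$ is a $G$-submartingale. A triple $(Y,Z,A)$ solves the reflected $G$-BSDE if, for some $1<\alpha\le\beta$,
\begin{description}
\item[(i)] $(Y,Z,A)\in\mathbb S^\alpha_G$ and $Y\le S$;
\item[(ii)] $Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s,Z_s)d\qB_s-\int_t^TZ_sdB_s+A_T-A_t$;
\item[(iii)] $-\int_0^\cdot(S_s-Y_s)dA_s$ is a decreasing $G$-martingale.
\end{description}
The exponent $\alpha$ of a solution can always be lowered. The next statement contains \cite[Theorem 4.1]{LP}.

\begin{theorem}\label{main}
Assume (A1)--(A4) with $\beta>2$. Then the reflected $G$-BSDE has a solution $(Y,Z,A)$ that belongs to $\mathbb S^\alpha_G$ for all $1<\alpha<\beta$. Every solution $(Y',Z',A')$ satisfies $Y'_t\le Y_t$ for all $t\in[0,T]$.
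\end{theorem}

We first reduce to $S=0$. The map $(Y,Z,A)\mapsto(Y-S,Z-\sigma,A)$ turns the problem into the one with obstacle $0$, terminal value $\xi-S_T$ and generators
\[
f(s,y+S_s,z+\sigma_s)+b_s,\qquad g(s,y+S_s,z+\sigma_s)+l_s .
\]
These satisfy (A2). They satisfy (A1) with any $\beta'\in(2,\beta)$ in place of $\beta$, because $\sigma\in M^{\beta'}_G$. Indeed, $\sigma^N=(-N)\vee(\sigma\wedge N)$ is a bounded element of $M^2_G$, hence lies in $M^{\beta'}_G$, and $|\sigma-\sigma^N|^{\beta'}\le N^{\beta'-\beta}|\sigma|^\beta$. The construction below does not depend on $\beta'$. We may therefore rename $\beta'$ as $\beta$ and assume from now on that
\[
S=0,\qquad\xi\le0 .
\]

Put $h_s=|f(s,0,0)|+\overline\sigma^2|g(s,0,0)|$, so that $h\in M^\beta_G$. Put also $\lambda=(1+\overline\sigma^2)L$ and
\[
F_t(Y,Z)=\int_0^tf(s,Y_s,Z_s)ds+\int_0^tg(s,Y_s,Z_s)d\qB_s .
\]
Then (ii) reads $dY=-dF(Y,Z)+ZdB-dA$ with $Y_T=\xi$, and
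\begin{equation}\label{F}
\begin{split}
|dF(Y,Z)|&\le\big[h+\lambda(|Y|+|Z|)\big]ds,\\
|dF(Y,Z)-dF(Y',Z')|&\le\lambda(|Y-Y'|+|Z-Z'|)\,ds .
\end{split}
\end{equation}
By (P3), \eqref{F} and density, $F$ is a Lipschitz map from $S^\alpha_G\times H^\alpha_G$ to $S^\alpha_G$ for $1<\alpha\le\beta$.

For $n\ge1$, let $(Y^n,Z^n,K^n)$ be given by Theorem \ref{bsde} for the terminal value $\xi$ and the generators $f(s,y,z)-(h_s+ny)^+$ and $g(s,y,z)$. Thus
\begin{equation}\label{pen}
dY^n=-dF(Y^n,Z^n)+p^nds+Z^ndB+dK^n,\qquad p^n=(h+nY^n)^+ .
\end{equation}
Set $A^n=-K^n-\int_0^\cdot p^nds$, so that $(Y^n,Z^n,A^n)$ satisfies (ii). For $1<\alpha<\beta$, equation \eqref{pen} shows that $K^n\in S^\alpha_G$. Since $K^n$ is a decreasing $G$-martingale and $p^n\ge0$, both $K^n$ and $-A^n$ belong to $\mathcal K^\alpha$. In what follows, constants $C$ do not depend on $m$ or $n$.

\begin{lemma}\label{feas}
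We have $Y^n\le0$. Consequently $0\le p^n\le h$ and $|Y^n|p^n\le h^2/n$.
\end{lemma}

\begin{proof}
Take $D=Y^n$, $\zeta=Z^n$, $K=K^n$ and $dV=p^nds-dF(Y^n,Z^n)$. On $\{Y^n>0\}$ we have $p^n\ge h$, so \eqref{F} gives \eqref{drift} with $\eta=0$. By Theorem \ref{comp}, $Y^n\le0$. Hence $p^n=(h-n|Y^n|)^+\le h$, and the last claim is \eqref{elem} with $\alpha=2$ and $\eta=h$.
\end{proof}

\begin{lemma}\label{key}
Let $1<\alpha<\beta$. If $(Y',Z',A')$ satisfies (i) and (ii), and $\|\Var(A')\|_\alpha<\infty$, then
\[
\big((Y'_t-Y^n_t)^+\big)^\alpha\le Cn^{1-\alpha}\,\E_t\Big[\int_0^Th_s^\alpha ds\Big],
\]
where $C$ does not depend on $(Y',Z',A')$.
\end{lemma}

\begin{proof}
Take $D=Y'-Y^n$, $\zeta=Z'-Z^n$, $K=-A'$ and
\[
dV=dF(Y^n,Z^n)-dF(Y',Z')-p^nds-dK^n .
\]
Since $Y'\le0$, we have $p^n=(h+nY'-nD)^+\le(h-nD)^+$. Together with \eqref{F} and $dK^n\le0$, this gives \eqref{drift} with $\eta=h$. Apply Theorem \ref{comp}.
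\end{proof}

\begin{lemma}\label{conv}
For $2\le\alpha<\beta$, the sequence $(Y^n,Z^n,A^n)$ converges in $S^\alpha_G\times H^\alpha_G\times S^\alpha_G$.
\end{lemma}

\begin{proof}
By Lemma \ref{feas}, we may take $(Y',Z',A')=(Y^m,Z^m,A^m)$ in Lemma \ref{key}. Exchanging $m$ and $n$, and applying Theorem \ref{doob} to $\int_0^Th^\alpha ds\in L^{\beta/\alpha}_G(\Omega_T)$, we get
\[
\|Y^m-Y^n\|_{S^\alpha}^\alpha\le C(m\wedge n)^{1-\alpha}.
\]
So $(Y^n)$ converges in $S^\alpha_G$, and in particular is bounded there.

Suppose that $dU=\zeta dB+dV$ with $V$ continuous and of finite variation. It\^o's formula gives $\int_0^T\zeta^2d\qB\le U_T^2-2\int_0^TU\zeta dB-2\int_0^TUdV$. Taking $\|\cdot\|_{\alpha/2}$ and using (P2) and the Cauchy--Schwarz inequality, we find
\begin{equation}\label{energy}
\|\zeta\|_{H^\alpha}^2\le C\|U\|_{S^\alpha}\big(\|U\|_{S^\alpha}+\|\zeta\|_{H^\alpha}+\|\Var(V)\|_\alpha\big).
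\end{equation}
For $U=Y^n$ the finite variation part is $V^n=-F(Y^n,Z^n)-A^n$. As $p^n\le h$, the process $A^n+\int_0^\cdot h\,ds$ is increasing. Hence
\[
\Var(A^n)\le A^n_T+2\int_0^Th\,ds,\qquad\text{where}\quad A^n_T=Y^n_0-\xi-F_T(Y^n,Z^n)+\int_0^TZ^ndB .
\]
With \eqref{F}, this yields $\|\Var(V^n)\|_\alpha\le C(1+\|Z^n\|_{H^\alpha})$. Now \eqref{energy} gives $\|Z^n\|^2_{H^\alpha}\le C(1+\|Z^n\|_{H^\alpha})$, so $\|Z^n\|_{H^\alpha}$ and $\|\Var(V^n)\|_\alpha$ are bounded. Applying \eqref{energy} to $U=Y^m-Y^n$, we conclude that
\[
\|Z^m-Z^n\|^2_{H^\alpha}\le C\|Y^m-Y^n\|_{S^\alpha}\to0 .
\]
Finally, $A^n=Y^n_0-Y^n-F(Y^n,Z^n)+\int_0^\cdot Z^ndB$ converges in $S^\alpha_G$.
\end{proof}

The definition of a solution puts no moment condition on $\Var(A')$. The last lemma shows that the one required in Lemma \ref{key} is automatic.

\begin{lemma}\label{var}
If $(Y',Z',A')$ is a solution with exponent $\alpha$, then $A'+\int_0^\cdot h\,ds$ is increasing, and $\|\Var(A')\|_\alpha<\infty$.
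\end{lemma}

\begin{proof}
By (iii), $Y'dA'\le0$, so $dA'\ge0$ on $\{Y'<0\}$. Fix $P\in\mathcal P$. Tanaka's formula for $U=-Y'=U^+$ shows that
\[
\int_0^\cdot\mathbf 1_{\{U=0\}}dU=\int_0^\cdot\mathbf 1_{\{Y'=0\}}\big(dF(Y',Z')+dA'-Z'dB\big)
\]
is increasing. Its local martingale part therefore vanishes, which means that $Z'=0$ for almost every time in $\{Y'=0\}$. On this set we thus have $dA'\ge-dF(Y',Z')\ge-h\,ds$ by \eqref{F}. This proves the first claim, which implies $\Var(A')\le A'_T+2\int_0^Th\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(Y,Z,A)$ be the limit in Lemma \ref{conv}; it is the same for all $\alpha\in[2,\beta)$. Equation (ii), the inequality $Y^n\le0$, the $G$-submartingale property of $-A^n$ and the monotonicity of $A^n+\int_0^\cdot h\,ds$ all pass to the limit. The last of these shows that $A$ has finite variation. Hence (i) and (ii) hold.

For (iii) we must show that $\int_0^\cdot YdA$ is a decreasing $G$-martingale. By It\^o's formula,
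\[
2\int_0^tYdA=Y_0^2-Y_t^2-2\int_0^tYdF(Y,Z)+2\int_0^tYZdB+\int_0^tZ^2d\qB ,
\]
and the same identity holds for $(Y^n,Z^n,A^n)$. By \eqref{F}, (P2) and the Cauchy--Schwarz inequality, the right-hand side is continuous in $(Y,Z)\in S^2_G\times H^2_G$ for the norm $\|\cdot\|_1$. Therefore $\int_0^tYdA$ is the limit in this norm of
\[
\int_0^tY^ndA^n=\int_0^t|Y^n|dK^n+\int_0^t|Y^n|p^nds .
\]
By Lemma \ref{feas}, the last term lies between $0$ and $\frac1n\int_0^Th^2ds$. By Lemma \ref{int}, $\int_0^\cdot|Y^n|dK^n$ is a decreasing $G$-martingale. Hence so is the continuous process $\int_0^\cdot YdA$, and $(Y,Z,A)$ is a solution.

Let $(Y',Z',A')$ be any solution, with exponent $\alpha$ chosen in $(1,\beta)$. Lemmas \ref{var} and \ref{key} give $\|(Y'_t-Y^n_t)^+\|_\alpha^\alpha\le Cn^{1-\alpha}$. Letting $n\to\infty$ yields $Y'_t\le Y_t$ for each $t$, and by continuity for all $t$ at once.
\end{proof}

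\begin{remark}
There is only one maximal solution, since $Y$ determines $Z$ and $A$ through its semimartingale decomposition. Under the assumptions of \cite{LP}, the solution above is therefore the one constructed there.
\end{remark}

\begin{remark}\label{dim}
The proof is the same for a non-degenerate $d$-dimensional $G$-Brownian motion, with the term $\sum_{i,j}g_{ij}\,d\langle B^i,B^j\rangle$ in the equation; Theorem \ref{bsde} is stated in this form in \cite{HJPS2}. Choose $c$ with $|d\langle B^i,B^j\rangle_s|\le c\,ds$ for all $i,j$, and take $h_s=|f(s,0,0)|+c\sum_{i,j}|g_{ij}(s,0,0)|$ and $\lambda=(1+c)L$. Then \eqref{F} holds, and non-degeneracy gives the bound $d\langle\int\zeta dB\rangle_s\ge\underline\sigma^2|\zeta_s|^2ds$ used in Theorem \ref{comp} and Lemmas \ref{conv} and \ref{var}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DHP} L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, \emph{Potential Anal.} 34 (2011), 139--161.

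\bibitem{KKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M.-C. Quenez, Reflected solutions of backward SDE's, and related obstacle problems for PDE's, \emph{Ann. Probab.} 25 (1997), 702--737.

\bibitem{HJPS1} M. Hu, S. Ji, S. Peng and Y. Song, Backward stochastic differential equations driven by $G$-Brownian motion, \emph{Stochastic Process. Appl.} 124 (2014), 759--784.

\bibitem{HJPS2} M. Hu, S. Ji, S. Peng and Y. Song, Comparison theorem, Feynman--Kac formula and Girsanov transformation for BSDEs driven by $G$-Brownian motion, \emph{Stochastic Process. Appl.} 124 (2014), 1170--1195.

\bibitem{IK} K. Ito and K. Kunisch, Parabolic variational inequalities: the Lagrange multiplier approach, \emph{J. Math. Pures Appl.} 85 (2006), 415--449.

\bibitem{LLZ} H. Li, P. Luo and M. Zhu, Doubly reflected backward SDEs driven by $G$-Brownian motion with quadratic generator, arXiv:2604.23656.

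\bibitem{LN} H. Li and N. Ning, Doubly reflected backward SDEs driven by $G$-Brownian motions and fully nonlinear PDEs with double obstacles, arXiv:2008.09973.

\bibitem{LP} H. Li and S. Peng, Reflected BSDE driven by $G$-Brownian motion with an upper obstacle, arXiv:1709.09817 (2017).

\bibitem{LPSH} H. Li, S. Peng and A. Soumana Hima, Reflected solutions of backward stochastic differential equations driven by $G$-Brownian motion, \emph{Sci. China Math.} 61 (2018), 1--26.

\bibitem{LS} H. Li and Y. Song, Backward stochastic differential equations driven by $G$-Brownian motion with double reflections, \emph{J. Theoret. Probab.} 34 (2021), 2285--2314.

\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{P19} S. Peng, \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}, Springer, 2019.

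\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{S11} Y. Song, Some properties on $G$-evaluation and its applications to $G$-martingale decomposition, \emph{Sci. China Math.} 54 (2011), 287--300.

\end{thebibliography}
\end{document}
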